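\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Bounded Conflict Collections of Planar Graphs\\ and Weighted Skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we bound the size of conflict collections, which are sets of
planar graphs on $n$ vertices that cannot all be drawn with straight edges on
the same $n$ points. We describe a drawing by a skeleton whose cells are
weighted with small graphs, a structure resembling the staircase encoding of
permutations. We show that for every $n\geq 81812$ there is a conflict
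collection of at most $2206$ graphs. The smallest size of a conflict collection
is therefore bounded, whereas the best previous bound for large $n$ was
$(3+o(1))\log_2 n$. We also obtain conflict collections of bipartite planar
graphs and of $4$-connected triangulations, and we show that a universal point
set for either class needs at least $(1+\varepsilon)n$ points. Whether two
graphs can form a conflict collection remains open.
\end{abstract}

\section{Introduction}

A \emph{drawing} of a graph $G$ on a finite set $P$ of points in the plane
places the vertices of $G$ at distinct points of $P$ so that the edges, drawn
as straight segments, meet only at common ends and pass through no other
vertex. If such a drawing exists, we say that $P$ \emph{supports} $G$. A drawing
survives a small perturbation of the points, so we always assume that no three
points are collinear. For example, four points support $K_4$ exactly when one
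of them lies inside the triangle formed by the others.

A point set is \emph{universal} for a set of graphs if it supports each of
them. No correspondence between the vertices of different graphs is prescribed.
A set of planar graphs on $n$ vertices is a \emph{conflict collection} if it
has no universal set of $n$ points. We write $\sigma(n)$ for the smallest size
of a conflict collection of graphs on $n$ vertices, with $\sigma(n)=\infty$ if
there is none. F\'ary's theorem says that $\sigma(n)\geq 2$.

\cite{brass} asked whether $\sigma(n)=2$ for some $n$, and this question has
led to a series of bounds on $\sigma$. \cite{chk} showed that $\sigma(n)$ is
infinite for $n\leq 10$ and finite for $n\geq 15$, and that
$\sigma(35)\leq 7393$. \cite{sss} found by computer that
$37\leq\sigma(11)\leq 49$. For large $n$, \cite{gsy} proved that
$\sigma(n)=O(n4^{n/11})$. \cite{steiner} improved this to
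$\sigma(n)\leq(3+o(1))\log_2 n$, and also showed that $\sigma(n)\leq 30$ for
$107\leq n\leq 193$. These results leave open whether $\sigma(n)$ stays bounded
as $n$ grows. We prove that it does.

\cite{sss} also remark that all known lower bounds for universal point sets
rely on separating triangles. For each $n\leq 17$ they give $n$ points that
support every $4$-connected planar graph on $n$ vertices. We prove that this is
impossible for large $n$, and that it is also impossible for bipartite planar
graphs. In the other direction, $2n-2$ points suffice for bipartite planar
graphs \citep{fsss}, and $n^{1+o(1)}$ points suffice for all planar graphs
\citep{gordon}.

Our approach resembles the \emph{staircase encoding}, which was introduced by
\cite{btu} and refined by \cite{bnu}. That encoding keeps the left-to-right
minima of a permutation as a skeleton, and records the other entries as weights
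on the cells that the skeleton cuts out. Global restrictions on the permutation
then become restrictions on cells and their weights. We use none of the
theorems of these papers, but we describe drawings in a similar way. Two of our
ingredients have precedents. \cite{chk} fill the faces of a fixed triangulation
with small ones, and \cite{sss} restrict the convex hull by using a
triangulation in which every face has a vertex of degree three. The new point
is that if every face lies in or beside a copy of one small graph, then the
number of essentially different outer faces does not depend on $n$.

In Section~\ref{sec:encoding}, we define the skeleton and its weights, and
treat drawings inside a given triangle. We let the outer face vary in
Section~\ref{sec:outer}, and choose the weights in Section~\ref{sec:weights} to
obtain $\sigma(n)\leq 2206$ for $n\geq 81812$. In Section~\ref{sec:spare}, we
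show that boundedly many graphs still suffice when a fixed number of spare
points is allowed. Finally, in Section~\ref{sec:bipartite} we use a different
skeleton to handle bipartite and $4$-connected graphs. We do not settle the
question of \cite{brass} about two graphs, to which we return in
Section~\ref{sec:conclusion}.

\subsection{Stacked triangulations}

We recall here the facts about triangulations that our proofs need. A
\emph{triangulation} is a maximal planar graph with at least four vertices. By
Whitney's theorem, the same triangles bound its faces in every drawing, although
any of them may bound the outer face. Each triangle of the graph separates the
faces, and the remaining vertices, into two groups that do not depend on the
drawing. The group containing the outer face is drawn outside the triangle and
the other group is drawn inside. If a drawing uses all the points of $P$, then
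the outer face is bounded by the convex hull of $P$, which is therefore a
triangle.

To \emph{stack} a vertex in a face is to add a vertex adjacent to its three
corners. A \emph{stacked triangulation} is obtained from $K_4$ by repeated
stacking. Drawings of these graphs are rigid because of the next lemma, which
is well known; see \cite{nmr}. Let $z\in P$ lie inside a triangle $p_1p_2p_3$.
The \emph{count} of $z$ is the triple giving the numbers of points of $P$ inside
$zp_2p_3$, $p_1zp_3$ and $p_1p_2z$.

\begin{lemma}\label{lem:count}
Distinct points of $P$ inside a triangle have distinct counts.
\end{lemma}
\begin{proof}
Let $z$ and $z'$ be two such points. By symmetry, we may assume that $z'$ lies
inside $p_1p_2z$. Then $p_1p_2z'$ is contained in $p_1p_2z$ and has fewer points
of $P$ inside it.
\end{proof}

The sum of the three entries depends only on the triangle, so any two entries
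already determine $z$.

\section{Encoding drawings on a skeleton}\label{sec:encoding}

A \emph{labelled triangle} is an ordered triple $(p_1,p_2,p_3)$ of corners.
Stacking a vertex $z$ in it creates three labelled triangles, its
\emph{children}, where child $i$ is obtained by replacing $p_i$ with $z$. Fix
$d\geq 1$. We start from one labelled triangle, stack a vertex in it, then in
each of its children, and so on for $d$ rounds. The resulting graph is the
\emph{skeleton}. The triangle reached by taking child $a_1$, then child $a_2$,
and so on up to $a_k$, has \emph{address} $a_1\cdots a_k$. The $3^d$ triangles
whose addresses have length $d$ are the \emph{cells}.

To fill a cell with \emph{weight} $i\in\{1,2,3\}$, we stack a vertex $z$ in it
and then a vertex $z'$ in its child $i$. The three fillings are shown in
Figure~\ref{fig:fillings}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9]
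\foreach \i/\sh/\x/\y/\u/\v in {1/0/2/1.16/b/c, 2/4.7/1/1.16/a/c, 3/9.4/1.5/0.33/a/b}{
  \begin{scope}[shift={(\sh,0)}]
    \coordinate (a) at (0,0); \coordinate (b) at (3,0);
    \coordinate (c) at (1.5,2.6); \coordinate (z) at (1.5,0.87);
    \coordinate (y) at (\x,\y);
    \draw (a)--(b)--(c)--cycle (a)--(z)--(b) (z)--(c);
    \draw[red] (\u)--(y)--(\v) (y)--(z);
    \foreach \p in {a,b,c,z}{\fill (\p) circle (2pt);}
    \fill[red] (y) circle (2pt);
    \node[left] at (a) {$p_1$}; \node[right] at (b) {$p_2$};
    \node[above] at (c) {$p_3$};
    \node at (1.5,-0.5) {weight $\i$};
  \end{scope}}
\end{tikzpicture}
\caption{The three fillings of a cell. The vertex $z'$ is red.}
\label{fig:fillings}
\end{figure}

\begin{definition}
A \emph{weighting} is a map $w$ from the cells to $\{1,2,3\}$. The
\emph{gadget} $H_w$ is the skeleton with each cell $a$ filled with weight
$w(a)$.
\end{definition}

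A triangle of the skeleton \emph{encloses} the vertices that are stacked in it
or in its descendants, including those of the fillings. If its address has
length $k$, then it encloses
\[ s_k=\frac{5\cdot 3^{d-k}-1}{2} \]
vertices, whatever the weighting. We call the triangle \emph{upright} in a
drawing on $P$ if the points of $P$ inside it are exactly the vertices that it
encloses.

\begin{lemma}\label{lem:cell}
Suppose that exactly two points of $P$ lie inside a labelled triangle. Then at
least one of the three fillings cannot be drawn inside this triangle.
\end{lemma}
\begin{proof}
In a drawing of the filling of weight $i$, the vertex $z'$ lies in child $i$.
Hence, the ray from $z$ through $z'$ meets the side opposite $p_i$. The line
through the two points meets only two sides of the triangle.
\end{proof}

Since the numbers $s_k$ do not depend on $w$, a single upright triangle fixes
all the cells below it.

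\begin{lemma}\label{lem:upright}
Fix a point set $P$, an address $a$ and an ordered triple of points of $P$. We
can forbid one weight in each cell whose address begins with $a$ so that the
following holds. If $H_w$ has a drawing on $P$ in which the triangle with
address $a$ is upright and is drawn at the given triple, then $w$ takes no
forbidden weight.
\end{lemma}
\begin{proof}
We use downward induction on the length $k$ of $a$. For $k=d$ this is
Lemma~\ref{lem:cell}. Let $k<d$. In any such drawing the three children of the
triangle are upright, so the vertex stacked in it has count
$(s_{k+1},s_{k+1},s_{k+1})$. By Lemma~\ref{lem:count}, this vertex is at the
same point in all of these drawings. Each child is therefore drawn at a fixed
ordered triple, and we apply the induction hypothesis to it.
\end{proof}

Let $\pi$ be a permutation of $\{1,2,3\}$. Renaming each label $i$ as $\pi(i)$
in the initial triangle renames the labels of all its descendants in the same
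way. The graph is unchanged, but it is now described by the weighting $\pi w$
with
\[ (\pi w)\bigl(\pi(a_1)\cdots\pi(a_d)\bigr)=\pi\bigl(w(a_1\cdots a_d)\bigr). \]
We call $\pi w$ a \emph{relabelling} of $w$.

\section{Going from one outer face to all of them}\label{sec:outer}

A triangulation on $n$ vertices has $2n-4$ possible outer faces, and
Lemma~\ref{lem:upright} only compares drawings that agree on some triangle. In
this section, we build graphs for which boundedly many cases cover every outer
face.

For $m\geq 4$, let $B_m$ be the graph on $\{1,\ldots,m\}$ in which two vertices
are adjacent if they differ by at most $3$. It is a stacked triangulation with
$2m-4$ faces and maximum degree at most $6$. We stack a vertex in $r$ of its
faces. In each of these, we declare two of the three new faces to be
\emph{bare}. There remain $2m-4$ faces that are not bare, and we label their
corners arbitrarily.

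\begin{definition}
The graph $G_w$ is obtained by inserting a copy of $H_w$ in every face that is
not bare, with that face as its initial triangle.
\end{definition}

This is a stacked triangulation on $n=m+r+(2m-4)s_0$ vertices. Increasing $m$
by one adds $2s_0+1$ vertices, and every $r\in\{0,\ldots,2s_0\}$ is available
once $m\geq s_0+2$. Hence, we obtain every
\begin{equation}\label{eq:range}
n\geq 2s_0^2+s_0+2.
\end{equation}
For each such $n$ we make the above choices once, independently of $w$.

If the outer face belongs to the filling of a cell, then only two vertices are
drawn outside that cell. Few triangles have this property.

\begin{lemma}\label{lem:nine}
If the convex hull of $P$ is a triangle, then at most nine triangles with
corners in $P$ have exactly two points of $P$ outside them.
\end{lemma}
\begin{proof}
Let $A$, $B$ and $C$ be the vertices of the hull, and let $\Delta$ be such a
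triangle. Each of $A$, $B$ and $C$ is a corner of $\Delta$ or lies outside it.
Hence, one or two of them are corners.

If $A$ is the only one, then $\Delta$ is the convex hull of
$P\setminus\{B,C\}$. This case and its symmetries give at most three triangles.
If $\Delta=ABz$ with $z\neq C$, then the points outside $\Delta$ are $C$ and one
point inside $AzC$ or $zBC$. This leaves two possible counts for $z$ in $ABC$.
By Lemma~\ref{lem:count}, this case and its symmetries give at most six
triangles.
\end{proof}

\begin{definition}
A \emph{box} is a set of weightings obtained by leaving one cell unrestricted
and forbidding one weight in each of the other cells.
\end{definition}

\begin{proposition}\label{prop:boxes}
For every set $P$ of $n$ points there is a list of at most $9\cdot 3^d+6$ boxes
with the following property. If $P$ supports $G_w$, then some relabelling of
$w$ lies in one of these boxes.
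\end{proposition}
\begin{proof}
We may assume that the convex hull of $P$ is a triangle, since otherwise $P$
supports no $G_w$. For every triangle with corners in $P$, fix a reference
labelling of its corners. Consider a drawing of $G_w$ on $P$. Its outer face is
either bare or a face of the filling of a cell.

Suppose first that the outer face is bare. It belongs to a copy of $K_4$ whose
other triangles are a second bare face, the initial triangle $\Delta$ of a
gadget, and a face of $B_m$. The fourth vertex of this $K_4$ lies inside the
hull. The second bare face contains no points, while $\Delta$ is upright and
contains $s_0$ points. There are six ways to choose the sides of the hull on
which these two triangles lie, and by Lemma~\ref{lem:count} each choice
determines the fourth vertex. Hence, $\Delta$ is one of at most six triangles
that depend only on $P$. Relabel the gadget so that $\Delta$ has its reference
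labelling. By Lemma~\ref{lem:upright}, the relabelled weighting lies in a box
that depends only on $P$ and $\Delta$. This case needs at most six boxes.

Suppose now that the outer face belongs to the filling of a cell $\Delta_d$ in
some copy of the gadget. Exactly two points lie outside $\Delta_d$, so there
are at most nine choices for it by Lemma~\ref{lem:nine}. Relabel this copy so
that $\Delta_d$ has its reference labelling, and let $a_1\cdots a_d$ be the
address of $\Delta_d$ after relabelling. There are $3^d$ choices for this
address. We show that these two choices determine a box.

For $0\leq k\leq d$, let $\Delta_k$ be the triangle with address
$a_1\cdots a_k$. The outer face is on the same side of $\Delta_k$ as the
vertices it encloses. These vertices are therefore drawn outside $\Delta_k$,
and all other vertices apart from its corners are drawn inside. For $k\geq 1$,
call the other two children of $\Delta_{k-1}$ the \emph{siblings} of
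$\Delta_k$. The outer face is not on the enclosed side of a sibling, so both
siblings are upright.

Assume that we know the position of the labelled triangle $\Delta_k$, where
$k\geq 1$. Let $y$ be the corner of $\Delta_{k-1}$ with label $a_k$. It lies
inside $\Delta_k$ and is adjacent to its three corners. It cuts $\Delta_k$ into
the two siblings and $\Delta_{k-1}$, and the last of these lies on the side of
$\Delta_k$ opposite the corner with label $a_k$. Each sibling contains $s_k$
points. We thus know two entries of the count of $y$, so Lemma~\ref{lem:count}
determines its position. This in turn determines $\Delta_{k-1}$ and both
siblings as labelled triangles.

Applying this for $k=d,d-1,\ldots,1$ determines all the siblings. Every cell
other than $\Delta_d$ is equal to, or descends from, exactly one of them. By
Lemma~\ref{lem:upright}, each of these cells has a forbidden weight that
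depends only on $P$ and our two choices. This case needs at most $9\cdot 3^d$
boxes.
\end{proof}

The proof never asks which copy of the gadget is at the outer face, and this is
why the number of boxes is independent of $n$. Table~\ref{tab:overview}
summarizes what we obtain in the next three sections.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l|l}
Graphs on $n$ vertices & Number of graphs & Points needed & Result\\ \hline
Stacked triangulations & at most $2206$ & more than $n$ & Theorem~\ref{thm:main}\\
Stacked triangulations & bounded in terms of $k$ & more than $n+k$ & Theorem~\ref{thm:spare}\\
Bipartite, or $4$-connected & $O(\log n)$ & more than $n$ & Corollary~\ref{cor:log}\\
Bipartite, or $4$-connected & all of them & more than $(1+\varepsilon)n$ & Corollary~\ref{cor:universal}
\end{tabular}
\caption{Lower bounds on universal point sets, for large $n$.}
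\label{tab:overview}
\end{table}

\section{Choosing the weights}\label{sec:weights}

We now take $d=4$. The skeleton has $81$ cells, the gadget has $s_0=202$ inner
vertices, and Proposition~\ref{prop:boxes} gives at most $735$ boxes. We need
many weightings, few of which fit in any one box. The next lemma is the usual
random construction of a zero-error list code; see \cite{elias} for these
codes.

\begin{lemma}\label{lem:code}
There are weightings $w_1,\ldots,w_{2206}$ such that no box contains a
relabelling of $w_i$ for four distinct indices $i$.
\end{lemma}
\begin{proof}
Choose all the weights independently and uniformly. Fix four distinct indices,
a permutation of the labels for each, and a cell to be left unrestricted. The
four relabelled weightings are again independent and uniform. If they lie in a
box with that unrestricted cell, then in each of the other $80$ cells their
four weights omit some value. Of the $81$ sequences of four weights, $36$ use
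all three values. Hence, this happens with probability $(5/9)^{80}$.

Since $(5/9)^4<1/10$, the probability that some choice fails is at most
\[
\binom{2206}{4}\cdot 6^4\cdot 81\cdot\left(\frac59\right)^{80}
<10^{12}\cdot 10^{6}\cdot 10^{-20}<1. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\geq 81812$ there is a conflict collection of at most $2206$
stacked triangulations on $n$ vertices, each of maximum degree at most $576$.
\end{theorem}
\begin{proof}
With $s_0=202$, condition~\eqref{eq:range} reads $n\geq 81812$. Take the graphs
$G_{w_i}$ for the weightings of Lemma~\ref{lem:code}, and suppose that a set of
$n$ points supports all of them. By Proposition~\ref{prop:boxes}, each $w_i$
has a relabelling in one of at most $735$ boxes. As $2206>3\cdot 735$, some box
is used for four indices, which contradicts Lemma~\ref{lem:code}.

Before the gadgets are inserted, every vertex has degree at most $12$. Each of
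the four rounds of stacking at most doubles a degree, and the fillings at most
triple it. New vertices start with degree $3$. Hence, all degrees are at most
$12\cdot 2^4\cdot 3=576$.
\end{proof}

\cite{chk} proved that $\sigma(n)$ is finite for every $n\geq 15$. Together
with Theorem~\ref{thm:main}, this determines the order of growth of $\sigma$.

\begin{corollary}
There is a constant $C$ such that $2\leq\sigma(n)\leq C$ for every $n\geq 15$.
\end{corollary}

\section{Allowing spare points}\label{sec:spare}

When $P$ has more than $n$ points, the outer face need not be the convex hull.
We replace Lemma~\ref{lem:nine} with the following bound, which is an instance
of the set-pair inequality of \cite{bollobas}.

\begin{lemma}\label{lem:shallow}
For every $P$ and every $j\geq 0$, at most $\binom{j+3}{3}$ triangles with
corners in $P$ have exactly $j$ points of $P$ outside them.
\end{lemma}
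\begin{proof}
Neither of two distinct such triangles contains the other, so each has a corner
outside the other. Order $P$ uniformly at random. For each triangle, consider
the event that its three corners come before all $j$ points outside it. These
events are pairwise disjoint, and each has probability $1/\binom{j+3}{3}$.
\end{proof}

\begin{theorem}\label{thm:spare}
For every $k\geq 0$ there is a constant $C_k$ such that, for all sufficiently
large $n$, some set of at most $C_k$ stacked triangulations on $n$ vertices has
no universal set of $n+k$ points.
\end{theorem}
\begin{proof}
Write $L=3^d$, where $d$ will be chosen in terms of $k$, and take the graphs
$G_w$ for all $3^L$ weightings. Let $P$ have $n+k$ points. To a drawing of $G_w$
on $P$ we attach a record.
\begin{itemize}
\item If the outer face belongs to the filling of a cell, we record the address
of that cell, the positions of its labelled corners, and the number of unused
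points inside each other cell of the same gadget.
\item If the outer face is bare, we record the positions of its corners, the
sides that it shares with the second bare face and with the gadget of its
$K_4$, and the labelling of that gadget. We also record the number of unused
points inside the second bare face and inside each cell of the gadget.
\end{itemize}
The recorded triangle has at most $k+2$ points outside it, and at most $k$
unused points are distributed among at most $L+1$ regions. By
Lemma~\ref{lem:shallow}, there are at most $c_k(L+2)^{k+1}$ records, where $c_k$
depends only on $k$.

Each count used in the proofs of Lemma~\ref{lem:upright} and
Proposition~\ref{prop:boxes} can now be computed from the record, by adding the
unused points to the enclosed vertices. The record therefore determines the
positions of all vertices of the skeleton of this gadget. At least $L-k-1$ of
its cells contain their fillings and no unused point, and Lemma~\ref{lem:cell}
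forbids a weight in each of them. Hence, $P$ supports $G_w$ for at most
\[ c_k(L+2)^{k+1}\,3^{k+1}\,2^{L} \]
weightings. This is less than $3^L$ when $d$ is large enough in terms of $k$,
and we take $C_k=3^L$.
\end{proof}

\section{Avoiding separating triangles}\label{sec:bipartite}

So far the skeleton has been fixed by counting points inside its triangles. In
this section, the skeleton is a complete bipartite graph $K_{2,m}$, and its
cells are quadrilaterals. Counting no longer fixes its vertices in a single
drawing, but it does fix many of them once we compare enough drawings.

We call the residues $0,1,\ldots,n-3$ modulo $n-2$ \emph{positions}. Let $X$ be
a set of at least three positions, no two of which are cyclically consecutive.
Its elements are \emph{beads}. Two beads that follow each other in the cyclic
order form a \emph{gap}, and the positions between them are the \emph{inner
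vertices} of the gap. One may view a gap from $i$ to $j$ as the cell $(i,j)$ of
a staircase grid, weighted with its inner vertices.

\begin{definition}
The \emph{necklace} $Q_X$ has as vertices the $n-2$ positions and two
\emph{poles} $N$ and $S$. Each bead is adjacent to both poles, and each inner
vertex of a gap is adjacent to the two beads of that gap.
\end{definition}

\begin{lemma}\label{lem:necklace}
The graph $Q_X$ is bipartite, and it is a spanning subgraph of a $4$-connected
triangulation.
\end{lemma}
\begin{proof}
Every edge has exactly one bead as an end. For each gap, add a path from $N$ to
$S$ through its inner vertices. This gives a triangulation. The beads are
pairwise nonadjacent and the added paths contain no triangle, so every triangle
consists of a bead and an edge between two of its neighbours. The neighbours of
a bead induce a cycle, formed by two of the added paths. Hence, every triangle
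is a face, and the triangulation is $4$-connected.
\end{proof}

Suppose that the poles are placed at two points of $P$. For two other points,
we write $p\prec q$ if $p$ lies inside the triangle $NSq$. The \emph{depth} of
$q$ is the number of points $p\in P$ with $p\prec q$. The \emph{level} of $q$ is
its depth together with the side of the line $NS$ on which it lies.

\begin{lemma}\label{lem:chains}
Consider a drawing of $Q_X$ on a set of $n$ points. The beads on either side of
the line $NS$ are consecutive in the cyclic order of $X$, and they form a chain
for $\prec$ in this order or its reverse. If $p\prec q$ are consecutive in such
a chain, then the points inside the quadrilateral $NpSq$ are exactly the inner
vertices of their gap.
\end{lemma}
\begin{proof}
For two beads $p$ and $q$ on the same side, the paths $NpS$ and $NqS$ do not
cross, so $p\prec q$ or $q\prec p$. Thus the beads on each side form a chain.

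Let $m=|X|$. The poles and beads give a drawing of $K_{2,m}$, which has one face
for each consecutive pair in a chain. If both sides contain beads, there are two
more faces, one for the two innermost beads and one for the two outermost.
Otherwise there is one more face, for the innermost and the outermost bead. As
$m\geq 3$, the $m$ faces give $m$ distinct pairs of beads.

Every gap has an inner vertex, which must lie in a face incident with both
beads of the gap. Hence, the $m$ gaps are exactly these $m$ pairs, and each
inner vertex lies in the face of its own gap. Since every point is a vertex,
both claims follow.
\end{proof}

We call a gap \emph{regular} if its beads are consecutive in a chain, and
\emph{exceptional} otherwise. Each chain determines an \emph{arc} of positions,
which runs from its innermost bead to its outermost bead through its regular
gaps. By Lemma~\ref{lem:chains}, the depth of a bead exceeds that of the
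innermost bead by the distance between them along the arc.

The \emph{profile} of a drawing consists of the points at the poles and, for
each side that contains beads, the two ends of its arc, the direction of the
arc, and the depth of its innermost bead. A set of $n$ points has at most
\[ n^2(2n^3+1)^2\leq 9n^8 \]
profiles. A profile determines the exceptional gaps. It also assigns a level
$\lambda(i)$ to every position $i$ on an arc, by the rule above. The map
$\lambda$ is injective, and whenever $i$ is a bead in a drawing with this
profile, it is drawn at a point of level $\lambda(i)$.

We now choose the necklaces. Let $n\geq 40$ and $M=\lfloor(n-4)/18\rfloor$. A
\emph{type} is a subset of $\{0,1,\ldots,18\}$ that contains $0$ and $18$ and
has no two consecutive elements. Let $T$ be the number of types. For a word
$u=u_0\cdots u_{M-1}$ of types, let $Q_u$ be the necklace with beads
\[ X=\{18t+i : 0\leq t<M,\ i\in u_t\}. \]
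The positions $18t,\ldots,18t+17$ form \emph{block} $t$. The last gap runs from
$18M$ back to $0$, and its length $n-2-18M$ is between $2$ and $19$.

Fix a set $P$ of $n$ points and a profile. Let $W$ be the set of words $u$ for
which $Q_u$ has a drawing on $P$ with this profile. We say that block $t$ is
\emph{full} if every type occurs as $u_t$ for some $u\in W$. The types
$\{0,18\}$ and $\{0,2,4,\ldots,18\}$ have no gap in common. A full block
therefore contains no exceptional gap, and all its positions lie on one arc.

We use the cups and caps theorem of \cite{es} in the following form. Among seven
points with distinct abscissas and no three collinear, there are four that form
a convex quadrilateral when taken in order of abscissa.

\begin{lemma}\label{lem:full}
If block $t$ is full, then at least $19$ points of $P$ have a level of the form
$\lambda(i)$ with $i$ in block $t$.
\end{lemma}
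\begin{proof}
We number the positions of the block from $0$. Each of the $16$ positions
$0,2,3,\ldots,16$ is a bead in some type, so its level contains a point of $P$.
Suppose that the lemma fails. Then at most two of these levels contain more than
one point. Among the nine even positions $0,2,\ldots,16$, we can therefore find
$i_1<\cdots<i_7$ such that each level $\lambda(i_j)$ contains exactly one point,
which we call $p_j$.

Some word of $W$ has the type $\{0,2,4,\ldots,18\}$ in this block. In its
drawing the bead $i_j$ is at $p_j$. By Lemma~\ref{lem:chains}, the points
$p_1,\ldots,p_7$ form a chain for $\prec$ in this order or its reverse. In
particular, their distances from the line $NS$ are strictly monotone. Taking
this distance as the abscissa, we find $a<b<c<e$ such that $p_ap_bp_cp_e$ is a
convex quadrilateral.

Another word of $W$ has the type $\{0,i_a,i_e,18\}$ in this block. In its
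drawing $i_a$ and $i_e$ form a regular gap and are at $p_a$ and $p_e$. The
points $p_b$ and $p_c$ lie between these two in the order $\prec$, so they are
inside $Np_aSp_e$. By Lemma~\ref{lem:chains}, both are inner vertices of the
gap. The drawing then contains the edges $p_ap_c$ and $p_bp_e$, which are the
diagonals of a convex quadrilateral (see Figure~\ref{fig:crossing}). This is a
contradiction.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=1.4,yscale=0.9]
\coordinate (N) at (0,2); \coordinate (S) at (0,-2);
\coordinate (a) at (0.6,0); \coordinate (b) at (1.6,0.45);
\coordinate (c) at (2.7,0.45); \coordinate (e) at (5.5,0);
\draw (N)--(a)--(S)--(e)--(N);
\draw (a)--(b) (c)--(e);
\draw[red,thick] (a)--(c) (b)--(e);
\foreach \p in {N,S,a,b,c,e}{\node[circle,fill,inner sep=1.4pt] at (\p) {};}
\node[left] at (N) {$N$}; \node[left] at (S) {$S$};
\node[left] at (a) {$p_a$}; \node[above] at (b) {$p_b$};
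\node[above] at (c) {$p_c$}; \node[right] at (e) {$p_e$};
\end{tikzpicture}
\caption{A gap that cannot be filled, since the two red edges cross.}
\label{fig:crossing}
\end{figure}

\begin{theorem}\label{thm:necklaces}
There is a constant $\gamma>0$ such that, for all sufficiently large $n$, every
set of $n$ points supports $Q_u$ for at most $e^{-\gamma n}T^M$ of the $T^M$
words $u$.
\end{theorem}
\begin{proof}
Fix a profile, and let $f$ be the number of full blocks. Since $\lambda$ is
injective, Lemma~\ref{lem:full} gives $19f\leq n-2\leq 18M+19$. Hence, at least
$M/19-1$ blocks are not full. Each of them omits a type, so
\[ |W|\leq\left(1-\frac1T\right)^{M/19-1}T^M. \]
We sum this over at most $9n^8$ profiles. The theorem follows because $T$ is a
constant and $M=n/18+O(1)$.
\end{proof}

By Lemma~\ref{lem:necklace}, a lower bound for necklaces applies both to
bipartite planar graphs and to $4$-connected triangulations. We derive two such
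bounds. The first is obtained by counting subsets, as in \cite{sss}.

\begin{corollary}\label{cor:universal}
There is a constant $\varepsilon>0$ such that, for all sufficiently large $n$,
every universal point set for the bipartite planar graphs on $n$ vertices has
more than $(1+\varepsilon)n$ points. The same holds for the $4$-connected
triangulations on $n$ vertices.
\end{corollary}
\begin{proof}
If $\varepsilon$ is small enough in terms of $\gamma$, then a set of at most
$(1+\varepsilon)n$ points has fewer than $e^{\gamma n}$ subsets of size $n$. By
Theorem~\ref{thm:necklaces}, some $Q_u$ is supported by none of them.
\end{proof}

The second uses the sampling argument of \cite{steiner}.

\begin{corollary}\label{cor:log}
For all sufficiently large $n$, there is a conflict collection of $O(\log n)$
bipartite planar graphs on $n$ vertices, and one of $O(\log n)$ $4$-connected
triangulations on $n$ vertices.
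\end{corollary}
\begin{proof}
The graphs supported by a point set depend only on its order type, that is, on
the orientations of its triples. There are at most $e^{Kn\log n}$ order types
of $n$ points, for an absolute constant $K$ \citep{gp}. Choose $\ell$ words
independently and uniformly. By Theorem~\ref{thm:necklaces}, the probability
that some order type supports all their necklaces is at most
$e^{Kn\log n-\ell\gamma n}$. This is less than $1$ once
$\ell>(K/\gamma)\log n$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the size of a smallest conflict collection does not grow
with the number of vertices, and that conflicts do not require separating
triangles. Several questions are left open.

\paragraph*{Pairs of graphs.}
The question of \cite{brass} is not answered here. Any two of the fillings in
Figure~\ref{fig:fillings} can be drawn on a common pair of points, so the
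conflict in Lemma~\ref{lem:cell} needs three graphs even when their skeletons
coincide. A conflict between two graphs would need a different obstruction.

\paragraph*{Lowering the constant.}
Theorem~\ref{thm:main} improves on the logarithmic bound only for very large
$n$, and it does not improve the bound of $30$ that \cite{steiner} obtained for
particular values of $n$. Better weightings might lower our constant. However,
a pigeonhole argument on $735$ boxes cannot bring it close to $30$, and the
value of $\limsup\sigma(n)$ remains unknown.

\paragraph*{Bounded collections without separating triangles.}
In Section~\ref{sec:bipartite}, the number of profiles grows with $n$, because
the poles are not tied to the convex hull. We do not know whether boundedly
many $4$-connected triangulations can form a conflict collection for every
large $n$.

\paragraph*{Universal point sets for bipartite graphs.}
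By Corollary~\ref{cor:universal} and the theorem of \cite{fsss}, the size of a
smallest universal point set for bipartite planar graphs lies between
$(1+\varepsilon)n$ and $2n-2$ for large $n$. The value of $\varepsilon$ given by
our proof is very small, and the correct leading constant is not known.

\end{document}
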